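# A short proof of the defining equations of weighted PBW degenerate flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Feigin, Fourier and Makhlin proved that every weighted PBW degeneration of a type A flag variety is defined by an initial ideal of the Plücker ideal, and that this ideal is generated by quadrics. We prove this theorem, including the embedding of modules on which it rests, from two elementary lemmas and the classical count of semistandard tableaux. The proof uses no FFLV bases, polytopes or PBW tableaux, and no reduction to the toric case. We also recover their theorems on faces and on the tropical flag variety, and correct a remark about which quadrics generate the ideal.

## 1. The theorem

Fix $n\ge2$ and write $[k]=\{1,\dots,k\}$. Let $\mathfrak n\subset\mathfrak{sl}_n(\mathbb C)$ be spanned by the matrix units $f_{ij}:e_i\mapsto e_j$ with $i<j$.

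For an array of real numbers $A=(a_{ij})_{1\le i<j\le n}$, put $a_{ij}=0$ when $i\ge j$, and define
$$\delta_{pq}=a_{p,q-1}+a_{p+1,q}-a_{pq}-a_{p+1,q-1}\qquad(p<q).$$
The array is a *weight system* if $\delta_{pq}\ge0$ whenever $q\ge p+2$. These are conditions (a) and (b) of [FFFM, §2], where the entries are taken to be integers. Weight systems form a cone $\mathcal K$. Telescoping, first in $q$ and then in $p$, gives
$$a_{ij}=-\sum_{i\le p<q\le j}\delta_{pq}.\tag{1}$$

Fix $A\in\mathcal K$. By (1), $a_{il}\le a_{ij}+a_{jl}$ for $i<j<l$. So giving $f_{ij}$ degree $a_{ij}$ filters the Lie algebra $\mathfrak n$. The associated graded Lie algebra $\mathfrak n^A$ is nilpotent, with basis $f^A_{ij}$.

A *word* is a product of the $f_{ij}$, and its degree is the sum of the degrees of its letters. Let $L_\lambda$ be the irreducible $\mathfrak{sl}_n$-module with dominant integral highest weight $\lambda$ and highest weight vector $v_\lambda$. Filter it by
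$$(L_\lambda)_{\le t}=\operatorname{span}\{uv_\lambda: u\text{ a word of degree}\le t\}.$$
The associated graded space $L^A_\lambda$ is an $\mathfrak n^A$-module. Only finitely many words act nontrivially, so $\dim L^A_\lambda=\dim L_\lambda$. Let $v^A_\lambda$ be the class of $v_\lambda$ in degree $0$. The *degenerate flag variety* is
$$F^A_\lambda=\overline{\exp(\mathfrak n^A)[v^A_\lambda]}\subset\mathbb P(L^A_\lambda).$$

The fundamental module $L_{\omega_k}=\Lambda^k\mathbb C^n$ has the usual basis $e_I$, $|I|=k$, with $v_{\omega_k}=e_{[k]}$. A word sends $e_{[k]}$ to $0$ or to some $\pm e_I$. Let $s_I=s_I^A$ be the least degree of a word sending it to $\pm e_I$. Then $(L_{\omega_k})_{\le t}$ is spanned by the $e_I$ with $s_I\le t$. Hence the classes $e^A_I$, taken in degree $s_I$, form a basis of $L^A_{\omega_k}$.

Write $\lambda=\omega_{k_1}+\dots+\omega_{k_r}$ and $\mathbf d=\{k_1,\dots,k_r\}$. The product $\mathbb P_{\mathbf d}=\prod_{k\in\mathbf d}\mathbb P(L^A_{\omega_k})$ has coordinate ring
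$$R=\mathbb C[X_I:|I|\in\mathbf d],$$
where $X_I$ is dual to $e_I^A$ and has multidegree $\omega_{|I|}$. Let $\mathcal I\subset R$ be the Plücker ideal, that is, the ideal of the ordinary flag variety $F_\lambda^0$. Give $X_I$ degree $s_I$. Let $\operatorname{in}_sG$ be the component of lowest degree of a polynomial $G$, and let $\operatorname{in}_s\mathcal I$ be spanned by the $\operatorname{in}_sG$ with $G\in\mathcal I$.

**Theorem** ([FFFM, Lemma 3.2, Theorem 3.4, Proposition 3.5]). *For every $A\in\mathcal K$ and every $\lambda$:*

1. *There is an injective map of $\mathfrak n^A$-modules*
$$L^A_\lambda\longrightarrow L^A_{\omega_{k_1}}\otimes\dots\otimes L^A_{\omega_{k_r}},\qquad v^A_\lambda\longmapsto v^A_{\omega_{k_1}}\otimes\dots\otimes v^A_{\omega_{k_r}}.$$
*Hence the diagonal and Segre embeddings identify $F^A_\lambda$ with the closure of the orbit of $([v^A_{\omega_k}])_{k\in\mathbf d}$ in $\mathbb P_{\mathbf d}$.*
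2. *The ideal of $F^A_\lambda\subset\mathbb P_{\mathbf d}$ is $\operatorname{in}_s\mathcal I$.*
3. *This ideal is generated by its quadratic part.*

The proof uses only the following textbook facts.

- **(F1)** $L_\lambda$ is the submodule of $\Lambda^{k_1}\mathbb C^n\otimes\dots\otimes\Lambda^{k_r}\mathbb C^n$ generated by $v_\lambda=e_{[k_1]}\otimes\dots\otimes e_{[k_r]}$. For each multidegree $\mu$ of $R$, both $\dim L_\mu$ and $\dim(R/\mathcal I)_\mu$ equal the number of ordinary semistandard tableaux of shape $\mu$ with entries in $[n]$. Here each summand $\omega_k$ of $\mu$ contributes a column of height $k$. See [Fu, Chapters 8–9].
- **(F2)** A multihomogeneous ideal and its initial ideal have the same dimension in each multidegree. This is Gaussian elimination.

## 2. Earlier proofs and what is new

Feigin [Fe] proved the case $a_{ij}=1$. The only proof of the full theorem that I know is the one in [FFFM]. Balla and Fang [BF] prove a symplectic analogue with a similar strategy. Makhlin [M2] gives a later treatment of the toric degeneration and of monomial bases, for a larger family of polytopes. It uses pipe dreams and the Ehrhart equivalence and Minkowski property of marked chain-order polytopes. Its main results do not concern the modules $L^A_\lambda$ for general $A$.

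What is new here is the proof, together with the counterexample in Section 6. The table lists what has been removed.

| Step | In [FFFM] | Here |
|---|---|---|
| Degrees $s_I$ and leading terms | Rewriting of words by two kinds of moves | One inequality for families of intervals |
| Dimension count | The FFLV basis theorem and Minkowski property [FFL], PBW tableaux [Fe], and a bijection between the two | A direct count by ordinary tableaux |
| Embedding of modules | A separate triangularity argument in the tensor product | Row rank equals column rank |
| Quadrics | Explicit toric straightening, comparison of faces, then lifting | One argument for all $A$, with no relation computed |

Several ideas are borrowed. Parametrizing the orbit and comparing two ideals by dimension is the plan of [FFFM], and the map in part 1 also appears there. The interval counts below are the rank invariants of equioriented type A quivers [AD]. Formula (1) is an elementary counterpart of the description of degree functions by Hom dimensions in [FFR]. Lemma 2 is an instance of Stanley's correspondence between lower sets and antichains [St], which is used for this poset in [ABS, M1, M2]. The proof of part 3 is modelled on straightening for chain polytopes [HL, M1]. We use no result from any of these papers.

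## 3. Two lemmas

### Nested intervals

Record the letter $f_{ij}$ as the interval $[i,j]$. A word $u$ then gives a multiset $T(u)$ of intervals. For such a multiset $T$ and $p<q$, let $c_{pq}(T)$ be the number of its members that contain $[p,q]$. These numbers determine $T$, by downward induction on the length of an interval. By (1), a word with multiset $T$ has degree
$$a(T):=\sum_{[i,j]\in T}a_{ij}=-\sum_{p<q}\delta_{pq}\,c_{pq}(T).\tag{2}$$

For a $k$-subset $I$, write
$$[k]\setminus I=\{p_1<\dots<p_l\},\qquad I\setminus[k]=\{q_1>\dots>q_l\}.$$
Let $T_I$ be the nested family $[p_1,q_1]\supset\dots\supset[p_l,q_l]$. The corresponding letters commute, and their product sends $e_{[k]}$ to $\pm e_I$.

**Lemma 1.** *If a word with multiset $T$ sends $e_{[k]}$ to $\pm e_I$, then $c_{pq}(T)\le c_{pq}(T_I)$ for all $p<q$, with equality when $q=p+1$.*

*Proof.* The letter $f_{ij}$ replaces the index $i$ by $j$. This raises the number of indices greater than $p$ by one if $[p,p+1]\subseteq[i,j]$, and leaves it unchanged otherwise. So $h_p=c_{p,p+1}(T)$ depends only on $I$.

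An interval contains $[p,q]$ exactly when it contains both $[p,p+1]$ and $[q-1,q]$. Therefore $c_{pq}(T)\le\min(h_p,h_{q-1})$. Equality holds for $T_I$, because each of the two conditions selects an initial segment of the nested family. ∎

For $T$ as in the lemma, (2) gives
$$a(T)-a(T_I)=\sum_{q\ge p+2}\delta_{pq}\bigl(c_{pq}(T_I)-c_{pq}(T)\bigr)\ge0.\tag{3}$$
Hence $s_I=a(T_I)$.

Take variables $z_{ij}$ for $1\le i\le j\le n$, and write $z^T=\prod_{[i,j]\in T}z_{ij}$. Put $x=\sum_{i<j}z_{ij}f^A_{ij}$ and define polynomials $P_I^A$ by
$$z_{kk}\exp(x)\,v^A_{\omega_k}=\sum_{|I|=k}P^A_I\,e^A_I.$$
Suppose $ue_{[k]}=\pm e_I$. The same word in the letters $f^A_{ij}$ sends $v^A_{\omega_k}$ to $\pm e^A_I$ if $u$ has degree $s_I$, and to $0$ otherwise. Writing $|u|$ for the length of $u$, we get
$$P^A_I=z_{kk}\sum_{\substack{ue_{[k]}=\pm e_I\\ \deg u=s_I}}\pm\frac{z^{T(u)}}{|u|!}.\tag{4}$$
For $A=0$ the degree condition is vacuous. So, for the grading $\deg z_{ij}=a_{ij}$, the polynomial $P^0_I$ has no terms of degree below $s_I$, and its component of degree $s_I$ is $P^A_I$.

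Order the monomials $z^T\prod_kz_{kk}^{b_k}$ by comparing the vectors $\bigl((c_{pq}(T))_{p<q},(b_k)_k\bigr)$ lexicographically. This is a total order compatible with multiplication. The $l!$ words with multiset $T_I$ all occur in (4), with the same sign. By Lemma 1, therefore,
$$\text{the largest monomial of }P^A_I\text{ is }\ m_I:=z_{kk}\,z_{p_1q_1}\cdots z_{p_lq_l}.\tag{5}$$

### Chains of lower sets

Order the pairs $(i,j)$, $1\le i\le j\le n$, componentwise. The pairs with a fixed $i$ form row $i$. For a monomial $m$ in the $z_{ij}$, let $D(m)$ be the smallest lower (downward closed) set containing all $(i,j)$ with $z_{ij}\mid m$. Thus
$$D(mm')=D(m)\cup D(m').$$
Put $D_I=D(m_I)$. For a monomial $M=X_{I_1}\cdots X_{I_g}$, put $m(M)=m_{I_1}\cdots m_{I_g}$. Call $M$ *standard* if its factors can be ordered so that $D_{I_1}\supseteq\dots\supseteq D_{I_g}$.

**Lemma 2.** *There are exactly $\dim L_\mu$ standard monomials of multidegree $\mu$. A standard monomial $M$ is determined by $m(M)$.*

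*Proof.* A lower set with exactly $k$ nonempty rows consists of the triangle $\{i\le j\le k\}$ and an arbitrary lower set of the rectangle $\{i\le k<j\}$. The latter is specified by its antichain of maximal elements. The antichains of the rectangle are exactly the sets $\{(p_1,q_1),\dots,(p_l,q_l)\}$ with $p_1<\dots<p_l\le k<q_l<\dots<q_1$. So $I\mapsto D_I$ is a bijection from $k$-subsets to lower sets with $k$ nonempty rows.

Such a lower set is also specified by its row lengths, which form an arbitrary sequence $n\ge\ell_1>\dots>\ell_k\ge1$. Inclusion of lower sets means comparison of the lengths row by row. Write $n+1-\ell_1,\dots,n+1-\ell_k$ down a column. Then chains $D_{I_1}\supseteq\dots\supseteq D_{I_g}$ correspond bijectively to semistandard tableaux, and (F1) gives the count.

For such a chain, $D(m(M))=D_{I_1}$. So $m(M)$ determines $I_1$. Divide by $m_{I_1}$ and repeat. ∎

## 4. Proof of the theorem

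Define a ring map $\psi^A:R\to\mathbb C[z_{ij}]$ by $X_I\mapsto P^A_I$, and put $\mathcal J^A=\ker\psi^A$. The variables $z_{kk}$ record the multidegree, so $\mathcal J^A$ is the ideal of the orbit of $([v^A_{\omega_k}])_{k\in\mathbf d}$ in $\mathbb P_{\mathbf d}$. In particular, $\mathcal J^0=\mathcal I$.

By (5), the largest monomial of $\psi^A(M)$ is $m(M)$. By Lemma 2, these are distinct for distinct standard $M$. So the images of the standard monomials are linearly independent, and
$$\dim\psi^A(R_\mu)\ge\dim L_\mu\quad\text{for every multidegree }\mu.\tag{6}$$

**Part 1.** Filter $W=\Lambda^{k_1}\mathbb C^n\otimes\dots\otimes\Lambda^{k_r}\mathbb C^n$ by giving $e_{I_1}\otimes\dots\otimes e_{I_r}$ degree $s_{I_1}+\dots+s_{I_r}$. By the Leibniz rule, $f_{ij}$ raises this filtration by at most $a_{ij}$, and the associated graded module is $W^A=L^A_{\omega_{k_1}}\otimes\dots\otimes L^A_{\omega_{k_r}}$. Since $v_\lambda\in W$ has degree $0$, we have $(L_\lambda)_{\le t}\subseteq W_{\le t}$. This inclusion induces a module map $\iota:L^A_\lambda\to W^A$ with the required value on $v^A_\lambda$.

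The image of $\iota$ contains the vectors
$$\exp(x)v^A_{\omega_{k_1}}\otimes\dots\otimes\exp(x)v^A_{\omega_{k_r}},\qquad x\in\mathfrak n^A.$$
Their coordinates, as functions of $x$, are the products $P^A_{I_1}\cdots P^A_{I_r}$ with the common factor $z_{k_1k_1}\cdots z_{k_rk_r}$ removed. These products span $\psi^A(R_\lambda)$. Row rank equals column rank, so the vectors span a space of dimension $\dim\psi^A(R_\lambda)$. By (6), $\operatorname{rank}\iota\ge\dim L_\lambda=\dim L^A_\lambda$. Thus $\iota$ is injective, and $\mathcal J^A$ is the ideal of $F^A_\lambda$.

**Part 2.** Let $G\in\mathcal I$, and let $\operatorname{in}_sG$ have degree $t$. By the observation after (4), $\psi^A(\operatorname{in}_sG)$ is the component of degree $t$ of $\psi^0(G)=0$. Hence $\operatorname{in}_s\mathcal I\subseteq\mathcal J^A$. On the other hand, (F2), (F1) and (6) give
$$\dim(R/\operatorname{in}_s\mathcal I)_\mu=\dim L_\mu\le\dim(R/\mathcal J^A)_\mu.$$
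So $\operatorname{in}_s\mathcal I=\mathcal J^A$. It also follows that the standard monomials form a basis of $R/\mathcal J^A$.

**Part 3.** Expand each nonstandard product $X_IX_J$ in this basis. This gives a quadric
$$G_{IJ}=X_IX_J-\sum_S\gamma_SS\in\mathcal J^A,$$
where the $S$ are standard and all $\gamma_S\ne0$. The largest monomials $m(S)$ of the $\psi^A(S)$ are distinct, so the greatest of them equals $m_Im_J$.

Put $\sigma(X_{I_1}\cdots X_{I_g})=2^{|D_{I_1}|}+\dots+2^{|D_{I_g}|}$. If $m(S)=m_Im_J$, then the larger of the two lower sets of $S$ is $D_I\cup D_J$. It strictly contains both $D_I$ and $D_J$, so $\sigma(S)>\sigma(X_IX_J)$.

Now replace a factor $X_IX_J$ of any monomial by $\sum\gamma_SS$. Each resulting monomial has smaller $m$, or the same $m$ and larger $\sigma$. Each multidegree contains finitely many monomials, so repeated replacement terminates. Thus, modulo the $G_{IJ}$, every polynomial is a combination of standard monomials. For a polynomial in $\mathcal J^A$ that combination is zero, by independence. So the $G_{IJ}$ generate $\mathcal J^A$. ∎

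## 5. Faces and the tropical cone

The other two theorems in the introduction of [FFFM] follow quickly. Let $H_A$ be the smallest face of $\mathcal K$ containing $A$.

**Corollary 3** (cf. [FFFM, Propositions 6.1, 6.2]). *The ideal $\mathcal J^A$, and hence the variety $F^A_\lambda$, depends only on $H_A$. If $H_B\subseteq H_A$, then $\mathcal J^A=\operatorname{in}_{s^A}\mathcal J^B$, so $F^A_\lambda$ is a Gröbner degeneration of $F^B_\lambda$.*

*Proof.* By (1), the $\delta_{pq}$ are linear coordinates on the space of arrays. So $H_A$ corresponds to the set of pairs with $q\ge p+2$ and $\delta_{pq}>0$, and this correspondence preserves inclusion. By (3) and (4), $P^A_I$ consists of the terms of $P^0_I$ for which $c_{pq}(T)=c_{pq}(T_I)$ at all these pairs. This proves the first claim.

If $H_B\subseteq H_A$, it also shows that $P^A_I$ is the component of $P^B_I$ of lowest $A$-degree. As in part 2, $\operatorname{in}_{s^A}\mathcal J^B\subseteq\mathcal J^A$, and the dimensions agree. ∎

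Now take $\mathbf d=[n-1]$. The *tropical flag variety* is the set of real vectors $s$ with all $s_{[k]}=0$ for which $\operatorname{in}_s\mathcal I$ contains no monomial. We use the standard fact that it is a fan of dimension $\binom n2$, whose cones are the closures of the sets on which $\operatorname{in}_s\mathcal I$ is constant [MS, Chapters 2–3].

**Corollary 4** ([FFFM, Theorem 7.3]). *The set $\mathcal C=\{s^A:A\in\mathcal K\}$ is a maximal cone of the tropical flag variety.*

*Proof* (following [FFFM]). The linear map $h(A)=(a(T_I))_I$ is defined on all arrays. It is injective, since each single interval is some $T_I$. So $\mathcal C=h(\mathcal K)$ has dimension $\binom n2$. No $P^A_I$ is zero, so $\mathcal J^A$ contains no monomial. By the theorem and Corollary 3, $\mathcal C$ lies in a single cone $\mathcal C'$ of the fan. By dimension, $\mathcal C'$ is maximal and lies in the image of $h$.

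Let $h(A)\in\mathcal C'$ and $q\ge p+2$. Write $Y_U=X_{[p-1]\cup U}$ and consider the Plücker relation
$$\begin{aligned}
&Y_{p+1}Y_{p,q}-Y_qY_{p,p+1}-Y_pY_{p+1,q}&&\text{if }q=p+2,\\
&Y_{p+1,q-1}Y_{p,q}-Y_{p,q-1}Y_{p+1,q}+Y_{p,p+1}Y_{q-1,q}&&\text{if }q>p+2.
\end{aligned}$$
Its last two terms have degree $a_{pq}+a_{p+1,q-1}$, and its first term has that degree plus $\delta_{pq}$. Its initial form is not a monomial, so $\delta_{pq}\ge0$. Hence $A\in\mathcal K$ and $\mathcal C'=\mathcal C$. ∎

## 6. Which quadrics generate

A sentence following [FFFM, Proposition 3.5] rephrases part 3 as saying that the initial forms of the classical exchange relations generate $\operatorname{in}_s\mathcal I$. These are the relations
$$X_UX_V-\sum_{Q'\subseteq U,\ |Q'|=|Q|}\pm X_{(U\setminus Q')\cup Q}\,X_{(V\setminus Q)\cup Q'},\qquad \varnothing\ne Q\subseteq V,\quad |U|\ge|V|.\tag{7}$$
That assertion is stronger than the proposition, and the following example shows that it fails in general. Nothing above depends on this section.

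Take $n=12$ and $\mathbf d=\{6\}$. Define $A$ by (1), with $\delta_{1,12}=\delta_{5,8}=2$, $\delta_{3,10}=1$, and all other $\delta_{pq}=0$. Put
$$E_1=\{1,12\},\quad E_2=\{2,3,10,11\},\quad E_3=\{4,5,8,9\},\quad E_4=\{6,7\}.$$
For a $6$-subset $K$ with complement $K^c$, let $g_i=|K\cap E_i|$. For $p\le6$ and $q=13-p$ we have $c_{pq}(T_K)=\min(x,y)$, where $x=|[p]\setminus K|$ and $y=|K\cap[q,12]|$. Hence $c_{pq}(T_K)+c_{pq}(T_{K^c})=p-|x-y|$. By (2), the degree of $X_KX_{K^c}$ is a constant plus
$$\kappa(K)=2|g_1-1|+|g_1+g_2-3|+2|g_4-1|.$$

Let $I=E_1\cup E_3$ and $M=X_IX_{I^c}$, so that $\kappa(I)=5$. We make two observations.

- Any set of one to five elements of $I^c$ can be exchanged with a subset of $I$ containing exactly one element of $E_1$. This gives $g_1=1$, and so $\kappa\le4$. Reversing $(g_1,\dots,g_4)$ preserves $\kappa$, so the corresponding statement holds with $I$ and $I^c$ interchanged.
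- Swapping any one element of $I$ with any one element of $I^c$ lowers $\kappa$. If the first element lies in $E_1$, this was just shown. If it lies in $E_3$, the new value is $3$ or $4$.

Suppose a nonzero relation (7) involves $M$. Then $V=U^c$ and $1\le|Q|\le5$, and its terms are distinct monomials. If $M$ is its first term, the first observation gives a term of lower degree. Otherwise, changing one element of $Q'$ gives such a term, by the second observation. So $M$ occurs in the initial form of no relation (7).

However, $(2,12)\in D_I\setminus D_{I^c}$ and $(4,10)\in D_{I^c}\setminus D_I$. Thus $M$ is nonstandard, and it occurs in the quadric $G_{I,I^c}\in\operatorname{in}_s\mathcal I$. The initial forms of (7) therefore do not generate this ideal.
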